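\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\hgt}{ht}

\title{Tropical Abramovich--Bertram formulas for all mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Abramovich--Bertram formula compares numbers of curves on $\F_0$ and $\F_2$, two toric surfaces that differ by a mutation. We prove such a formula for every mutation of lattice polygons, for tropical curves of any degree and genus counted with Block--G\"ottsche multiplicities. These formulas are complete: they determine the refined invariants of all toric surfaces from counts of parallel lines. We also extend the binomial form of the formula to rational curves with Psi-conditions in $\R^r$, and for $r\le 3$ we characterize the sets of directions for which it holds. The proofs are tropical.
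\end{abstract}

\maketitle

\section{Introduction}

By Mikhalkin's Correspondence Theorem \cite{Mi05}, curves on a toric surface can be counted by counting plane tropical curves. A relation between the enumerative numbers of two toric surfaces is thus a combinatorial statement, and one may ask for its combinatorial source. The basic example is the Abramovich--Bertram formula
\begin{equation}\label{eq-AB}
N^g_{\F_0}(a,a+b)=\sum_{k=0}^{a}\binom{b+2k}{k}N^g_{\F_2}(a-k,b+2k).
\end{equation}
Here $N^g_{\F_0}(a,a+b)$ counts irreducible curves of genus $g$ and bidegree $(a,a+b)$ on $\PP^1\times\PP^1$ through $4a+2b+g-1$ general points. The number $N^g_{\F_2}(a,b)$ is the same count for the class $aC+bF$ on $\F_2$, where $C$ is a section with $C^2=2$ and $F$ is a fiber.

Equation \eqref{eq-AB} is due to Abramovich and Bertram \cite{AB01} for $g=0$ and to Vakil \cite{Va00} in general. Franz and Markwig \cite{FM11} proved the case $g=0$ within tropical geometry. Brugall\'e and Markwig \cite{BMa16} found a formula of any genus for the pair $\F_e$, $\F_{e+2}$. Bousseau \cite{Bo21} used Gromov--Witten theory to prove \eqref{eq-AB} for the refined invariants of Block and G\"ottsche \cite{BG16}, as conjectured by Brugall\'e, and suggested that a combinatorial proof might exist. There is also a quadratically enriched version \cite{BW25}, and a conjectural one for G\"ottsche--Schroeter invariants \cite{Me24}.

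The polygons spanned by the rays of $\F_0$ and $\F_2$ differ by a \emph{mutation} in the sense of \cite{ACGK12}. Any two toric varieties related by a mutation are fibers of one flat family \cite{Il12}. We show that every mutation of polygons comes with a formula like \eqref{eq-AB}, and we investigate what remains true in higher dimension.

We first fix the tropical numbers. Let $K=\Q(q^{1/2})$ and $[m]=\frac{q^{m/2}-q^{-m/2}}{q^{1/2}-q^{-1/2}}$. All statements and proofs are also valid for $q=1$ and $K=\Q$. Let $\Delta$ be a finite multiset of non-zero vectors of $\Z^2$, not necessarily primitive, and let $n\ge1$. We denote by $\langle\Delta\rangle_n$ the number of possibly reducible plane tropical curves of degree $\Delta$ and genus $n-\#\Delta+1$, with labelled ends, through $n$ general points. A curve counts with the Block--G\"ottsche multiplicity $\prod_V[m_V]$, where $m_V$ is the absolute value of the determinant of two direction vectors at the vertex $V$. The number $\langle\Delta\rangle_n$ is independent of the points \cite{IM13}, and it is $0$ unless $\Delta$ is balanced, i.e.\ sums to zero.

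Take a variable $t_v$ for each $v\in\Z^2\setminus\{0\}$. Put $t^\Delta=\prod_{v\in\Delta}t_v$, and let $\Delta!$ be the product of the factorials of the multiplicities in $\Delta$. Setting $\langle t^\Delta\rangle_n=\langle\Delta\rangle_n$ defines a linear form on the polynomial ring $K[t]$.

A mutation acts on $K[t]$ as follows. Choose a primitive vector $u$ and a Laurent polynomial $f\in K[x^{\pm1}]$; the main case is $f=1+x$. Put $\hgt(v)=\det(u,v)$, and for $h\ge0$ let
\[ f_h(x)=\prod_{i=1}^{h}f\big(q^{\,i-(h+1)/2}x\big)=\sum_j\varphi_{h,j}\,x^j. \]
For $f=1+x$, the $\varphi_{h,j}$ are the $q$-binomial coefficients. A sequence of vectors $b_1,\dots,b_\ell$ in a half-plane is \emph{ordered} if it runs clockwise, i.e.\ if $\det(b_{i+1},b_i)\ge0$ for all $i$. Define $\tau(b_1,\dots,b_\ell)$ to be $1$ for $\ell=1$, to be $0$ for ordered sequences with $\ell\ge2$, and by
\[ \tau(\dots,b,a,\dots)=\tau(\dots,a,b,\dots)+[\det(b,a)]\,\tau(\dots,a+b,\dots). \]
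We will see that $\tau$ is a refined count of tropical trees. For $\hgt(v)\neq0$ put
\begin{equation}\label{eq-mu}
\mu(t_v)=\sum_{A}\frac{t^A}{A!}\sum_{j_1,\dots,j_\ell}\ \prod_{i=1}^\ell\varphi_{|\hgt(a_i)|,j_i}\cdot\tau(a_1+j_1u,\dots,a_\ell+j_\ell u).
\end{equation}
The first sum runs over the multisets $A=\{a_1,\dots,a_\ell\}$, listed clockwise, of vectors whose heights have the sign of $\hgt(v)$. The second runs over the integers with $\sum_i(a_i+j_iu)=v$. Only finitely many terms are non-zero (lemma \ref{lem-triangle}). Let $\mu^+$ (resp.\ $\mu^-$) be the ring homomorphism of $K[t]$ that substitutes $\mu(t_v)$ for $t_v$ if $\hgt(v)>0$ (resp.\ $\hgt(v)<0$) and fixes the other variables.

The main theorem is the following.

\begin{theorem}\label{thm-main}
For all $u$, $f$ and $n$, and for every polynomial $P\in K[t]$,
\[ \langle\mu^+P\rangle_n=\langle\mu^-P\rangle_n. \]
\end{theorem}

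If $P$ is a monomial and $f=1+x$, both sides are finite sums of refined invariants with explicit positive coefficients. They count curves on the two sides of a mutation, and every mutation arises in this way (remark \ref{rem-polygons}). Equation \eqref{eq-AB} and Bousseau's refinement of it are the case $P=t_{(0,1)}^{a}t_{(1,1)}^{a+b}t_{(0,-1)}^{2a+b}$ (example \ref{ex-F2}).

The second result says that no relations are missing. Call $t_{(k,0)}$ a \emph{horizontal} variable. A curve with only horizontal ends consists of one horizontal line through each point, so $\langle\cdot\rangle_n$ is known on monomials in these variables.

\begin{theorem}\label{thm-complete}
Let $\lambda$ be a linear form on $K[t]$ that vanishes on all monomials of sufficiently large degree and satisfies $\lambda(\mu^+P)=\lambda(\mu^-P)$ for all $u$, $f$ and $P$. If $\lambda$ agrees with $\langle\cdot\rangle_n$ on the monomials in the horizontal variables, then $\lambda=\langle\cdot\rangle_n$.
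\end{theorem}

Finally we turn to rational curves in $\R^r$, $r\ge2$. Write vectors of $\Z^r$ as $v=(\bar v,m)$ with $\bar v\in\Z^{r-1}$, and let $u=(0,1)$. Fix a finite set $R\subset\Z^{r-1}\setminus\{0\}$, and take variables $t_v$ for the non-zero $v$ with $\bar v\in R\cup\{0\}$. For $\kappa=(k_1,\dots,k_n)$, let $\langle t^\Delta\rangle_\kappa$ be the number of irreducible rational tropical curves of degree $\Delta$, with labelled ends, through $n$ general points, with the condition $\psi^{k_i}$ at the $i$-th point (see notation \ref{not-rational}). For $f\in\Q[x^{\pm1}]$ and $d:R\cup\{0\}\to\Z_{\ge0}$ with $d(0)=0$, define a substitution
\[ \mu_d(t_v)=\sum_j\big(\text{coefficient of $x^j$ in }f^{d(\bar v)}\big)\,t_{v-ju}. \]
We say that \emph{the binomial formula holds for $R$} if $\langle\mu_dP\rangle_\kappa=\langle\mu_{d'}P\rangle_\kappa$ for all $f$, $\kappa$ and $P$ whenever $d-d'$ is the restriction of a linear function. We call $R$ \emph{unimodular} if each of its linearly independent subsets is part of a basis of $\Z^{r-1}$.

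\begin{theorem}\label{thm-higher}\leavevmode
\begin{enumerate}
\item[(a)] The binomial formula holds if $R$ consists of primitive ray generators of the fan of a product of projective spaces. It also holds if $r\le3$ and $R$ is unimodular.
\item[(b)] If $R$ generates $\Z^{r-1}$ as a semigroup and the binomial formula holds, then $R$ is unimodular.
\end{enumerate}
\end{theorem}

In particular, equation \eqref{eq-AB} for $g=0$ holds with Psi-conditions, and it holds in every dimension for the quadric cones of rank $4$ and rank $3$ (example \ref{ex-quadrics}).

The proof of theorem \ref{thm-main} rewrites Mikhalkin's lattice path algorithm \cite{Mi05} as reordering in the enveloping algebra of the quantum torus Lie algebra. The link between this Lie algebra and refined multiplicities is known from \cite{FS15} and \cite{DP22}, and $\mu$ is a wall-crossing transformation as in \cite{KS08}. For a recursion for relative refined invariants of rational curves, see \cite{Bl19}. The proof of theorem \ref{thm-complete} imitates the injectivity part of Chevalley's restriction theorem. Theorem \ref{thm-higher} rests on the floor decompositions of Brugall\'e and Mikhalkin \cite{BMi07,BMi09}, which were adapted to Psi-conditions in the plane in \cite{BGM12}.

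The results for $r\geq 3$ are less complete than those for the plane. They concern genus $0$ only, we do not determine the correction terms when the binomial formula fails, and for $r\ge4$ there is a gap between (a) and (b).

Section \ref{sec-operator} expresses the refined invariants in algebraic terms. Sections \ref{sec-main}, \ref{sec-complete} and \ref{sec-higher} contain the proofs of the three theorems.

\section{An operator formula for the refined invariants}\label{sec-operator}

The numbers $\langle\Delta\rangle_n$ are invariant under $\mathrm{SL}_2(\Z)$, so in this section and the next we take $u=(1,0)$.

\begin{notation}\label{not-lie}
Let $H$ be the set of $(m,h)\in\Z^2$ with $h>0$, or with $h=0$ and $m>0$. Let $\g^\pm$ be the Lie algebra with basis $e_a$, $a\in\pm H$, and bracket
\[ [e_a,e_b]=[\det(a,b)]\,e_{a+b}. \]
The Jacobi identity holds because this is the commutator of the elements $e_a=z^a/(q^{1/2}-q^{-1/2})$ in the quantum torus $z^az^b=q^{\det(a,b)/2}z^{a+b}$.

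For a multiset $A\subset\pm H$, let $e^A\in U(\g^\pm)$ be the product of the $e_a$, $a\in A$, in clockwise order. Parallel vectors commute, and horizontal vectors come last. By the Poincar\'e--Birkhoff--Witt theorem, the $e^A$ form a basis. A word is expanded in this basis by repeating the \emph{straightening step}
\begin{equation}\label{eq-step}
e_be_a=e_ae_b+[\det(b,a)]\,e_{a+b}\qquad(\det(b,a)>0).
\end{equation}
Thus $\tau(b_1,\dots,b_\ell)$ is the coefficient of $e_{b_1+\dots+b_\ell}$ in $e_{b_1}\cdots e_{b_\ell}$. In particular it is well defined and lies in $\Z_{\ge0}[q^{\pm1/2}]$.

We regard a polynomial in the $t_v$, $v\in\pm H$, as a linear form on $U(\g^\pm)$ by setting $t^A(e^B)=A!$ if $A=B$, and $t^A(e^B)=0$ otherwise.
\end{notation}

\begin{remark}\label{rem-trees}
We use the following facts from \cite{Mi05}, proposition 4.11 and lemma 4.20. A configuration of points is general if its coordinates are linearly independent over $\Q$. The curves counted by $\langle\Delta\rangle_n$ are then $3$-valent, and the marked points lie in the interior of edges. Cutting such a curve at the marked points leaves a disjoint union of trees with exactly one unbounded end each. In particular, $\langle\Delta\rangle_n=0$ for $\#\Delta>2n$. An irreducible component without vertices is a line, and has multiplicity $1$.
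\end{remark}

\begin{lemma}\label{lem-finite}
Fix multisets $A\subset H$ and $B\subset-H$, and integers $j_1,\dots,j_n$. There are only finitely many $a_1,\dots,a_n\in H$ with $a_i+j_iu\in H$ and
\[ t^A(e_{a_1+j_1u}\cdots e_{a_n+j_nu})\cdot t^B(e_{-a_n}\cdots e_{-a_1})\ne0. \]
\end{lemma}

\begin{proof}
For a word in $H$, consider the smallest first coordinate of a partial sum of its letters, the empty sum included. A straightening step does not increase this number. Indeed, the step only removes the partial sum that ends with $b$. If $b$ has non-negative first coordinate, the preceding partial sum lies at least as far to the left. Otherwise $a$ has negative first coordinate too, and the next partial sum lies further to the left.

Hence the first coordinates of the sums $a_1+\dots+a_i$ are bounded from below in terms of $A$ and the $j_i$. Rotating by $180^\circ$, those of the sums $a_{i+1}+\dots+a_n$ are bounded from below in terms of $B$. The total sum is determined by $B$, and all heights are non-negative. So all partial sums lie in a bounded set.
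\end{proof}

Let $\varepsilon>0$ and $s_1<\dots<s_n$ be algebraically independent real numbers. The points $p_i=(s_i,-\varepsilon s_i)$ are general and lie on the line $L=\{y+\varepsilon x=0\}$. Let $a_1,\dots,a_n\in H$ point to the upper side of $L$. A \emph{forest} is a union of $3$-valent tropical trees with one unbounded end each, whose leaves are $p_1,\dots,p_n$, such that the edge leaving $p_i$ has direction vector $a_i$. We orient each tree towards its end. At every vertex two edges then merge, and their direction vectors add.

\begin{lemma}\label{lem-forest}
The sum of the multiplicities of the forests whose ends form the multiset $A$ is the coefficient of $e^A$ in $e_{a_1}\cdots e_{a_n}$.
\end{lemma}

\begin{proof}
All edges move away from $L$. We build the forest while moving a parallel of $L$ upwards. At each moment, the edges that meet the moving line give a word, read from left to right.

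By induction over the vertices, an edge with direction vector $a$ lies on the line $\det(a,\cdot)=\sum_{i\in I}\det(a_i,p_i)$, where $I$ is the set of leaves that flow into it. The edges meeting the moving line have disjoint sets $I$. As the coordinates of the $p_i$ are independent over $\Q$, no two of these edges lie on one line, and no three pass through one point.

If the word is ordered, the edges never meet again and the forest is complete. Otherwise, the next event is that two neighbouring edges $b$, $a$ with $\det(b,a)>0$ meet. Either they cross, or they merge in a vertex of multiplicity $[\det(b,a)]$. These are the two terms of \eqref{eq-step}. Each event lowers the length of the word or its number of inversions, so the process ends.
\end{proof}

\begin{proposition}\label{prop-operator}
Let $P^\pm$ be a polynomial in the variables $t_v$, $v\in\pm H$. Then
\[ \langle P^+P^-\rangle_n=\sum_{a_1,\dots,a_n\in H}P^+(e_{a_1}\cdots e_{a_n})\cdot P^-(e_{-a_n}\cdots e_{-a_1}). \]
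\end{proposition}

\begin{proof}
We may assume $P^+=t^A$ and $P^-=t^B$. Choose a finite set $E=-E\subset\Z^2$ that contains $A$ and $B$, the direction vectors of all edges of curves of degree $A\cup B$, and the $a_i$ of all non-zero terms on the right. This is possible by duality with subdivisions of the Newton polygon and by lemma \ref{lem-finite}. Take $\varepsilon$ so small that the vectors of $E\cap H$ point to the upper side of $L$.

Cut a curve through $p_1,\dots,p_n$ at the marked points. The two edges at $p_i$ have direction vectors $a_i\in H$ and $-a_i$, and they move away from $L$. If two edges that move away from $L$ merge, they lie on the same side of $L$, and so the new edge moves away from $L$ as well. By remark \ref{rem-trees}, the curve therefore consists of a forest above $L$ with ends $A$ and a forest below $L$ with ends $B$.

Conversely, two such forests glue to a curve through the points. It has Euler characteristic $\#A+\#B-n$, hence the required genus, and its ends can be labelled in $A!\,B!$ ways. Now apply lemma \ref{lem-forest} to the upper forest and, after a rotation by $180^\circ$, to the lower one.
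\end{proof}

\section{The proof of theorem \ref{thm-main}}\label{sec-main}

We first check that $\mu(t_v)$ is a polynomial.

\begin{lemma}\label{lem-triangle}
Assume that the exponents of $f$ lie in $[\alpha,\beta]$, and let $h=|\hgt(v)|>0$. Every multiset $A$ that contributes to \eqref{eq-mu} lies in the triangle with vertices $0$, $v-\alpha hu$ and $v-\beta hu$. In particular the sum \eqref{eq-mu} is finite.
\end{lemma}

\begin{proof}
A rotation by $180^\circ$ replaces $f(x)$ by $f(x^{-1})$, so we may assume $\hgt(v)>0$. The function $\sigma(m,h)=m/h$ increases clockwise. A straightening step never increases $\sigma$ of the first letter of a word, and never decreases $\sigma$ of the last letter. So a non-zero term of \eqref{eq-mu} satisfies
\[ \sigma(a_1)+\beta\ge\sigma(a_1+j_1u)\ge\sigma(v)\ge\sigma(a_\ell+j_\ell u)\ge\sigma(a_\ell)+\alpha. \]
Since $A$ is ordered, all $\sigma(a_i)$ lie in $[\sigma(v)-\beta,\sigma(v)-\alpha]$. The heights of the $a_i$ are positive and sum to $h$, and the claim follows.
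\end{proof}

\begin{lemma}\label{lem-theta}
The formula $\theta(e_a)=\sum_j\varphi_{|\hgt(a)|,j}\,e_{a+ju}$ defines an endomorphism of the Lie algebra $\g^\pm$, hence of $U(\g^\pm)$. For every polynomial $P$ in the $t_v$, $v\in\pm H$, we have $P\circ\theta=\mu^\pm P$.
\end{lemma}

\begin{proof}
Note that $\theta$ fixes $e_a$ for horizontal $a$, since $f_0=1$. Let $a,b\in\pm H$ have heights $\pm h$ and $\pm h'$. Then $\det(a+iu,b+ju)=\det(a,b)\pm(ih'-jh)$. So the coefficient of $e_{a+b+ku}$ in $[\theta e_a,\theta e_b]$ is the coefficient of $x^k$ in
\[ \frac{q^{\det(a,b)/2}f_h(q^{\pm h'/2}x)f_{h'}(q^{\mp h/2}x)-q^{-\det(a,b)/2}f_h(q^{\mp h'/2}x)f_{h'}(q^{\pm h/2}x)}{q^{1/2}-q^{-1/2}}. \]
Both products in the numerator equal $f_{h+h'}(x)$. The expression is therefore $[\det(a,b)]f_{h+h'}(x)$, which gives $[\theta e_a,\theta e_b]=\theta[e_a,e_b]$.

The coproduct of $U(\g^\pm)$ sends $e^B$ to $\sum\frac{B!}{B'!B''!}\,e^{B'}\otimes e^{B''}$, summed over all decompositions of $B$ into two multisets. Hence the product of polynomials is the convolution product of linear forms. As $\theta$ comes from a Lie algebra homomorphism, it respects the coproduct, so $P\mapsto P\circ\theta$ is multiplicative. It remains to treat $P=t_v$.

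Split a multiset $A$ into its non-horizontal part $A'$ and its horizontal part $A_0$. Then $\theta(e^A)=\theta(e^{A'})e^{A_0}$, and only non-horizontal letters appear when we straighten $\theta(e^{A'})$. For horizontal $v$ this gives $t_v\circ\theta=t_v$. For other $v$, the number $t_v(\theta e^A)$ vanishes unless $A_0=\emptyset$, and in that case it is the inner sum in \eqref{eq-mu}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm-main}]
By linearity let $P=P^+P^-$, where $P^\pm$ is a monomial in the $t_v$, $v\in\pm H$. Proposition \ref{prop-operator} and lemma \ref{lem-theta} give
\[ \langle\mu^+P\rangle_n=\sum_{a_i,\,j_i}\ \prod_{i=1}^n\varphi_{\hgt(a_i),j_i}\cdot P^+(e_{a_1+j_1u}\cdots e_{a_n+j_nu})\,P^-(e_{-a_n}\cdots e_{-a_1}). \]
In a non-zero term the heights of the $a_i$ are bounded, so there are finitely many choices for the $j_i$. By lemma \ref{lem-finite} the whole sum is finite, and we may rearrange it. Put $b_i=a_i+j_iu$. Then $\hgt(b_i)=\hgt(a_i)$ and $-a_i=-b_i+j_iu$. The sum becomes
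\[ \sum_{b_1,\dots,b_n\in H}P^+(e_{b_1}\cdots e_{b_n})\,P^-\big(\theta(e_{-b_n})\cdots\theta(e_{-b_1})\big), \]
and this is $\langle\mu^-P\rangle_n$ by the same two results.
\end{proof}

\begin{remark}\label{rem-polygons}
Let $f=1+x$, and let $G$ be the set of vectors whose variables occur in $P$. By lemma \ref{lem-triangle}, all curves counted by $\langle\mu^\pm P\rangle_n$ have their ends in the polygon
\[ \Pi^\pm=\operatorname{conv}\big(\{0\}\cup G\cup\{v-|\hgt(v)|\,u : v\in G,\ \pm\hgt(v)>0\}\big). \]
By the definition in \cite{ACGK12}, two polygons around the origin that are related by a mutation with a primitive segment as factor are, up to a shear, such a pair $\Pi^+$, $\Pi^-$. A factor of length $k$ corresponds to $f=(1+x)^k$.
\end{remark}

\begin{example}\label{ex-F2}
Assume that all variables of $P$ have height $0$ or $\pm1$. Then only $\ell=1$ occurs in \eqref{eq-mu}, and $\mu^\pm$ acts on each end separately. The number $\langle\Delta\rangle_n$ is a sum of products of irreducible counts over all partitions of the ends and the points. By induction on the number of ends, theorem \ref{thm-main} therefore holds for irreducible curves as well, and all terms have the same genus.

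Now let $f=1+x$ and $P=t_{(0,1)}^{\alpha}t_{(1,1)}^{\beta}t_{(0,-1)}^{\alpha+\beta}$, so that $\mu(t_v)=t_v+t_{v-u}$. The balanced parts of $\mu^-P$ and $\mu^+P$ are
\[ \binom{\alpha+\beta}{\beta}t_{(0,1)}^\alpha t_{(0,-1)}^\alpha t_{(1,1)}^\beta t_{(-1,-1)}^\beta
\quad\text{and}\quad
\sum_i\binom\alpha i\binom\beta i\,t_{(-1,1)}^it_{(1,1)}^it_{(0,1)}^{\alpha+\beta-2i}t_{(0,-1)}^{\alpha+\beta}. \]
These are degrees of curves on $\F_0$ and on $\F_2$. Forgetting the labels and dividing by $\alpha!\,\beta!\,(\alpha+\beta)!$, we obtain
\[ N^g_{\F_0}(\alpha,\beta)=\sum_i\binom{\alpha+\beta-2i}{\alpha-i}N^g_{\F_2}(i,\alpha+\beta-2i) \]
for the refined invariants. This is \eqref{eq-AB} with $\alpha=a$, $\beta=a+b$ and $i=a-k$.
\end{example}

\begin{example}
Ends of larger height produce terms that are not binomial. For $f=1+x$ we have
\[ \mu(t_{(1,2)})=t_{(1,2)}+[2]\,t_{(0,2)}+t_{(-1,2)}+\tfrac12\,t_{(0,1)}^2. \]
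Write $N(\Delta)=\langle\Delta\rangle_n/\Delta!$ and take $P=t_{(1,2)}^dt_{(0,-1)}^{2d}$. The theorem expresses the refined number of plane curves of degree $d$ through $n$ points by counts on $\F_4$, as
\[ \sum_{2i+j+k=d}[2]^j\,(2k-1)!!\ N\big(\{(1,2)^i,(-1,2)^i,(0,2)^j,(0,1)^{2k},(0,-1)^{2d}\}\big). \]
For $d=3$ and $n=8$ the non-zero terms are $(i,j,k)=(1,1,0)$ and $(1,0,1)$. They give $[2]\cdot[2]+8=q+10+q^{-1}$, the refined number of rational cubics. In the same way, $P=t_{(1,e+1)}^at_{(0,1)}^bt_{(0,-1)}^{a(e+1)+b}$ gives a refined formula for $\F_e$ of the type found in \cite{BMa16}.
\end{example}

\section{The proof of theorem \ref{thm-complete}}\label{sec-complete}

We only need the infinitesimal form of the relations. For $w\in\Z^2\setminus\{0\}$, let $D_w$ be the derivation of $K[t]$ with $D_wt_v=[\det(w,v)]\,t_{v-w}$, read as $0$ for $v=w$.

\begin{lemma}\label{lem-derivation}
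Let $\lambda$ satisfy $\lambda(\mu^+P)=\lambda(\mu^-P)$ for all $u$, $f$ and $P$, and let $\lambda$ vanish on all monomials of degree greater than $m$. Then $\lambda(D_wP)=0$ for all $w$ and all homogeneous $P$ of degree $m$.
\end{lemma}

\begin{proof}
Write $w=ku$ with $u$ primitive and $k\ge1$, and take $f=1+sx^k$. Then $f_h=1+s\frac{[kh]}{[k]}x^k$ modulo $s^2$, and $\mu^\pm$ is the identity for $s=0$. By \eqref{eq-mu}, the coefficient of $s$ in $\mu^+P-\mu^-P$ is $\frac1{[k]}D_wP$ plus terms of degree greater than $m$. The polynomial $\lambda(\mu^+P-\mu^-P)$ in $s$ vanishes identically, so this coefficient is annihilated by $\lambda$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm-complete}]
By theorem \ref{thm-main} and remark \ref{rem-trees}, we may subtract $\langle\cdot\rangle_n$ from $\lambda$. So assume that $\lambda$ vanishes on all monomials in the horizontal variables, but $\lambda\ne0$. Let $m$ be the largest degree of a monomial on which $\lambda$ is non-zero. Among these monomials of degree $m$, choose one with the smallest number $p\ge1$ of non-horizontal factors. Write it as $Q\cdot t_{(k,h)}\cdot M$, where $h\ne0$, $Q$ is a product of $p-1$ non-horizontal variables, and $M$ is a product of $m-p$ horizontal ones.

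For Laurent polynomials $X=\sum_{i\ne0}X_ix^i$ and $Y=\sum_iY_ix^i$ put
\[ t_0(X)=\sum_iX_it_{(i,0)},\qquad t_h(Y)=\sum_iY_it_{(i,h)},\qquad \delta X=\sum_i[hi]X_ix^i. \]
For $w=(-j,-h)$ we have $D_wt_0(X)=t_h(x^j\,\delta X)$. Apply lemma \ref{lem-derivation} to $Q\,t_0(X)^{m-p+1}$. The terms in which $D_w$ acts on $Q$ have fewer than $p$ non-horizontal factors, so $\lambda$ annihilates them. As $j$ is arbitrary, we get
\[ \lambda\big(Q\cdot t_0(X)^{m-p}\cdot t_h(Y\,\delta X)\big)=0\qquad\text{for all $X$ and $Y$.} \]
This is a polynomial identity in the coefficients of $X$ and $Y$, so it remains true over the ring $K'=K[\epsilon]/(\epsilon^{m+1})$. Take $X=x+\epsilon X'$. Then $\delta X=[h]x+\epsilon\,\delta X'$ is a unit of $K'[x^{\pm1}]$, and we can choose $Y=x^k/\delta X$. The coefficient of $\epsilon^{m-p}$ now gives
\[ \lambda\big(Q\cdot t_0(X')^{m-p}\cdot t_{(k,h)}\big)=0\qquad\text{for all $X'$.} \]
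The powers $t_0(X')^{m-p}$ span the space of forms of degree $m-p$ in the horizontal variables. Hence $\lambda(Q\,t_{(k,h)}M)=0$, a contradiction.
\end{proof}

\section{The proof of theorem \ref{thm-higher}}\label{sec-higher}

\begin{notation}\label{not-rational}
A \emph{type} is a tree $\Gamma$ with labelled ends indexed by $\Delta$ and with $n$ contracted ends $x_1,\dots,x_n$. The end $x_i$ is attached to its own vertex, which is called marked and has valence $k_i+3$. All other vertices are $3$-valent. We assume that $\Delta$ is balanced and that there are $r(n-1)$ bounded edges; otherwise $\langle t^\Delta\rangle_\kappa=0$.

Let $C=\R^n/\R(1,\dots,1)$. Orient the bounded edges. The direction vector $a_e$ of an edge $e$ is the sum of the ends beyond $e$. Its \emph{cut} $c_e\in C$ is the indicator function of the marked points beyond $e$. Up to translation, a curve of type $\Gamma$ with lengths $l_e$ has its marked points at
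\[ \sum_el_e\,a_e\otimes c_e\ \in\ \R^r\otimes C. \]
The \emph{multiplicity} of $\Gamma$ is the absolute value of the determinant of the vectors $a_e\otimes c_e$. The number $\langle t^\Delta\rangle_\kappa$ is the sum of the multiplicities of the types that pass through $n$ given general points with all $l_e>0$. It does not depend on the points \cite{GKM09,MR09}, and it is a descendant logarithmic Gromov--Witten invariant \cite{MaR20}.

Let $\Gamma$ have non-zero multiplicity, and let $T$ be the tree formed by its bounded edges. No cut is zero, so all leaves of $T$ are marked, and an unmarked vertex carries at most one end.
\end{notation}

The key to part (a) is the following lemma.

\begin{lemma}\label{lem-floors}
Let $R$ be as in theorem \ref{thm-higher}(a), and let $\Gamma$ have non-zero multiplicity. Let $h=(\bar h,h_r):T\to\R^r$ be the map given by lengths $l_e\ge0$. If $\bar h$ vanishes at all marked vertices, then $\bar h=0$.
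\end{lemma}

\begin{proof}
Let $\beta\subset T$ be a non-empty connected open set without marked vertices. Its \emph{legs} are the germs of edges along which it meets its boundary, and we denote their number by $\ell(\beta)\ge2$. There are marked points behind every leg. The cuts of all edges meeting $\beta$ lie in a space $C(\beta)\subset C$ of dimension $\ell(\beta)-1$, and the cuts of any $\ell(\beta)-1$ legs form a basis of it.

We first derive an inequality. Let $\gamma\ge0$ be a convex, positively homogeneous, piecewise linear function on $\R^{r-1}$ with integer slopes, and let $\beta$ be a component of $\{\gamma\circ\bar h>0\}$. We claim that
\begin{equation}\label{eq-legs}
\ell(\beta)\le\sum_{v\text{ an end attached to }\beta}\gamma(\bar v).
\end{equation}
To see this, contract the edges of length $0$, which preserves the balancing condition. For $y\in\beta$, let $\gamma_y$ be the directional derivative of $\gamma$ at $\bar h(y)$. It is a sublinear function with $\gamma_y\le\gamma$. Let $D(y)=\sum_a\gamma_y(\bar a)$, summed over the direction vectors of all edges and ends leaving $y$. Balancing gives $D(y)\ge0$. In $\sum_{y\in\beta}D(y)$, the slopes of $\gamma\circ\bar h$ cancel except at the ends and the legs. What remains is the sum of the $\gamma_y(\bar v)$ over the ends, minus the sum of the slopes with which $\gamma\circ\bar h$ enters $\beta$ along the legs. These slopes are positive integers, and \eqref{eq-legs} follows. Equality forces all of them to be $1$, and $D=0$ on $\beta$.

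Now assume $\bar h\ne0$. Let $b$ be a component of $\{\bar h\ne0\}$, and let $\ell=\ell(b)$. We show that the vectors $a_e\otimes c_e$ cannot be independent.

\emph{Products of projective spaces.} We may take $R$ to be the set of all ray generators. Every $z\in\R^{r-1}$ is uniquely a combination $\sum_\rho\gamma_\rho(z)\rho$ of the generators of one cone, with $\gamma_\rho(z)\ge0$. On a factor with generators $\rho_0,\dots,\rho_k$ we have $\gamma_{\rho_i}(\sum_j z_j\rho_j)=z_i-\min_jz_j$, so each $\gamma_\rho$ is convex. Consider the pairs $(\rho,\beta)$ where $\beta\subset b$ is a component of $\{\gamma_\rho\circ\bar h>0\}$. There is at least one such pair. Put
\[ U=u\otimes C(b)+\sum_{(\rho,\beta)}(\rho,0)\otimes C(\beta),\qquad\text{so}\qquad \dim U\le\ell-1+\sum_{(\rho,\beta)}(\ell(\beta)-1). \]

We exhibit too many vectors in $U$. By \eqref{eq-legs}, at least $\ell(\beta)$ ends $v$ with $\bar v=\rho$ are attached to $\beta$. The two edges next to such an end have the same cut $c\in C(\beta)\subset C(b)$, and $v\otimes c\in U$. Next, let $e$ carry a leg of $b$, and orient it into $b$. Whenever $\gamma_\rho(\bar a_e)>0$, this leg is also a leg of some $\beta$ belonging to $\rho$. Hence $a_e\otimes c_e\in U$. Using $\ell-1$ of the legs, we have found at least $\ell-1+\sum\ell(\beta)>\dim U$ vectors in $U$.

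But these vectors are independent. Indeed, the edges of $T$ with a given cut $c$ form a chain, and the direction vectors of consecutive edges differ by the end between them. In our independent family we may therefore replace the vectors $a_e\otimes c$ of the chain by any one of them together with the vectors $v\otimes c$ of its ends. The chosen legs lie in distinct chains, so we have a contradiction.

\emph{Unimodular sets for $r\le3$.} For $r=2$ we have $R\subset\{\pm1\}$, which is covered above. For $r=3$, after a change of basis, $R$ consists of vertices of the hexagon with vertices $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$. Let $\gamma$ be the norm whose unit ball is this hexagon, and let $s$ be the number of ends attached to $b$. Inequality \eqref{eq-legs} gives $\ell\le s$. On the other hand, $2\ell+s-3$ edges of $T$ meet $b$, and their vectors $a_e\otimes c_e$ are independent in $\R^3\otimes C(b)$. So $2\ell+s-3\le3(\ell-1)$, that is, $s\le\ell$.

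Thus equality holds in \eqref{eq-legs}. A leg then enters $b$ along the ray through a vertex $\rho$ of the hexagon. If $\bar h(y)$ lies on this open ray, then $\gamma_y$ is the maximum of two linear forms that agree exactly on $\R\rho$. The equation $D(y)=0$ and balancing force $\bar a\in\R\rho$ for all vectors $a$ leaving $y$. As $b$ is connected, all of $b$ is mapped to the ray. The direction vectors of all edges meeting $b$, including those of length $0$, then lie in a plane. This improves our count to $2\ell+s-3\le2(\ell-1)$, which contradicts $s=\ell\ge2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm-higher}(a)]
Let $P=\prod_jt_{(\bar v_j,m_j)}$. We may assume $\sum_j\bar v_j=0$. The degrees that occur in $\mu_dP$ and $\mu_{d'}P$ are finite in number, and they all have the projections $\bar v_j$. We compute their invariants with general points $(\varepsilon\bar p_i,y_i)$, where $y_1<\dots<y_n$ and $\varepsilon$ is small. Call a bounded edge \emph{vertical} if $\bar a_e=0$, and write $a_e=m_eu$ for such an edge. The components left after removing the vertical edges are the \emph{floors}. These notions depend only on the tree and the $\bar v_j$.

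The lengths of a type with non-zero multiplicity are affine functions of $\varepsilon$. If the type contributes for small $\varepsilon$, they are non-negative at $\varepsilon=0$. By lemma \ref{lem-floors}, all non-vertical edges have length $0$ there. As the $y_i$ are distinct, no floor contains two marked points. There are at most $n-1$ vertical edges, because their vectors $a_e\otimes c_e$ are independent in $u\otimes C$. So there are exactly $n$ floors, with one marked point each.

Consider any tree with this property. Its vertical edges form a tree on the set of floors, so their cuts are a basis of the lattice in $C$. The multiplicity is thus $\prod|m_e|$ times the absolute value of the determinant of the vectors $\bar a_e\otimes c_e$ of the non-vertical edges. The lengths of the non-vertical edges are determined by the projections alone. A vertical edge from the floor of $x_i$ to the floor of $x_j$, $i<j$, has length close to $(y_j-y_i)/m_e$. Orienting all vertical edges in this way, we find for each of our balanced degrees
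\[ \langle t^\Delta\rangle_\kappa=\sum_\Gamma\nu(\Gamma)\prod_{e\text{ vertical}}\max(0,m_e), \]
where the set of trees and the numbers $\nu(\Gamma)$ depend only on the $\bar v_j$ and the $\bar p_i$.

The term of $\Gamma$, and the condition that $\Delta$ is balanced, depend on the last coordinates of the ends only through their sums over the floors of $\Gamma$. The substitution $\mu_d$ lowers the sum over a floor $\Phi$ by $i$ with total weight the coefficient of $x^i$ in $f^{d(\Phi)}$, where $d(\Phi)=\sum_{j\in\Phi}d(\bar v_j)$. It does so independently for the different floors. Only vertical edges leave $\Phi$, so $\sum_{j\in\Phi}\bar v_j=0$. As $d-d'$ is linear, we get $d(\Phi)=d'(\Phi)$. Hence every tree contributes equally to $\langle\mu_dP\rangle_\kappa$ and $\langle\mu_{d'}P\rangle_\kappa$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm-higher}(b)]
We use $n=2$. A type of non-zero multiplicity is then a chain of $r$ edges with direction vectors $a_0,\dots,a_{r-1}$, oriented from $x_1$ to $x_2$, with one end at each inner vertex. Fix the projections $\bar v_j$ of the ends, and let the two points differ by $(\varepsilon\bar p,1)$ with $\varepsilon$ small.

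The $\bar a_i$ span $\R^{r-1}$, so they satisfy a relation $\sum_i\eta_i\bar a_i=0$ that is unique up to scale. The last coordinate of $\sum_i\eta_ia_i$ is a linear form $\Lambda(m)=\sum_jc_jm_j$ in the last coordinates of the ends, and it is proportional to the determinant. The lengths are close to $\eta_i/\Lambda(m)$, and the signs of those with $\eta_i=0$ depend only on $\bar p$ and the projections. So the type either never contributes or, after rescaling $\eta$, contributes $\max(0,\Lambda(m))$. For balanced degrees, the invariant is thus a finite sum $\sum_\Lambda\max(0,\Lambda(m))$.

Let $w$ be an integral linear function, and let $d$ and $d'$ be its positive and negative part. Let $m$ be an integer vector with $k=\sum_im_i\ne0$. The coefficient of $s$ in the binomial formula for $f=1+sx^k$ reads
\begin{equation}\label{eq-kinks}
\sum_\Lambda\sum_jw(\bar v_j)\max\Big(0,\ \Lambda(m)-c_j\sum_im_i\Big)=0.
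\end{equation}
By homogeneity and continuity, this holds for all real $m$.

Assume that $R$ is not unimodular. Then there are independent $\bar v_1,\dots,\bar v_{r-1}\in R$ that generate a proper sublattice. After renumbering, there is a lattice point
\[ z=\sum_i\vartheta_i\bar v_i\qquad\text{with}\qquad 1>\vartheta_1\ge\dots\ge\vartheta_{r-1}\ge0,\quad\vartheta_1>0. \]
Choose non-empty multisets $I$ and $J$ in $R$ with sums $-z$ and $z-\sum_i\bar v_i$. Consider the chain with the ends $I$ at $x_1$, the ends $\bar v_1,\dots,\bar v_{r-1}$ at the inner vertices, and the ends $J$ at $x_2$. It is a type for $\kappa=(\#I-1,\#J-1)$. We have $\bar a_i=z-\bar v_1-\dots-\bar v_i$, and the relation is $\eta_i=\vartheta_i-\vartheta_{i+1}\ge0$, with $\vartheta_0=1$ and $\vartheta_r=0$. Take for $\bar p$ a general positive combination of the $\bar a_i$. Then this chain contributes. Up to a positive factor, its form $\Lambda_0$ has the coefficients $-1$ on $I$, $-\vartheta_i$ at $\bar v_i$, and $0$ on $J$.

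Let $\Lambda_1$ be obtained from $\Lambda_0$ by subtracting the multiple of $\sum_im_i$ that kills the coefficient at $\bar v_1$. The coefficients of $\Lambda_1$ vanish exactly on the set $S$ of the ends $\bar v_i$ with $\vartheta_i=\vartheta_1$. The $j$-th coefficient of a form $\Lambda-c_j\sum_im_i$ is zero. So such a form can be a non-zero multiple of $\Lambda_1$ only if $j\in S$, and in that case every $j\in S$ gives the same form. The slope of the left hand side of \eqref{eq-kinks} therefore jumps across the hyperplane $\Lambda_1=0$ by a positive multiple of $w(\sum_{j\in S}\bar v_j)$. The $\bar v_j$, $j\in S$, are independent, so this is non-zero for a suitable $w$. This contradicts \eqref{eq-kinks}.
\end{proof}

\begin{example}\label{ex-quadrics}
Let $R=\{\rho_1,\dots,\rho_r\}$ be the set of ray generators of $\PP^{r-1}$. Let $d$ and $d'$ be the indicator functions of $\rho_1$ and $\rho_2$, let $f=1+x$, and let
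\[ P=t_{(\rho_1,0)}^\alpha\,t_{(\rho_1,1)}^\beta\prod_{i\ge2}t_{(\rho_i,0)}^{\alpha+\beta}. \]
The balanced part of $\mu_{d'}P$ counts curves on the scroll $\PP(\mathcal O(1)^{2}\oplus\mathcal O^{r-2})$ over $\PP^1$, and that of $\mu_dP$ counts curves on $\PP(\mathcal O(2)\oplus\mathcal O^{r-1})$. These scrolls resolve the quadrics of rank $4$ and rank $3$ in $\PP^{r+1}$, and for $r=2$ they are $\F_0$ and $\F_2$. The computation of example \ref{ex-F2} applies without change. So the numbers of rational curves on the two scrolls, with any Psi-conditions at the points, satisfy equation \eqref{eq-AB} with the same binomial coefficients.
\end{example}

\begin{thebibliography}{ACGK12}

\bibitem[AB01]{AB01} D.~Abramovich, A.~Bertram, \emph{The formula $12=10+2\times1$ and its generalizations: counting rational curves on $\F_2$}, Contemp. Math. 276 (2001), 83--88.

\bibitem[ACGK12]{ACGK12} M.~Akhtar, T.~Coates, S.~Galkin, A.~Kasprzyk, \emph{Minkowski polynomials and mutations}, SIGMA 8 (2012), 094.

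\bibitem[BGM12]{BGM12} F.~Block, A.~Gathmann, H.~Markwig, \emph{Psi-floor diagrams and a Caporaso--Harris type recursion}, Israel J. Math. 191 (2012).

\bibitem[BG16]{BG16} F.~Block, L.~G\"ottsche, \emph{Refined curve counting with tropical geometry}, Compos. Math. 152 (2016), 115--151.

\bibitem[Bl19]{Bl19} T.~Blomme, \emph{A Caporaso--Harris type formula for relative refined invariants}, arXiv:1912.06453.

\bibitem[Bo21]{Bo21} P.~Bousseau, \emph{Refined floor diagrams from higher genera and lambda classes}, Selecta Math. 27 (2021).

\bibitem[BMa16]{BMa16} E.~Brugall\'e, H.~Markwig, \emph{Deformation of tropical Hirzebruch surfaces and enumerative geometry}, J. Algebraic Geom. 25 (2016).

\bibitem[BMi07]{BMi07} E.~Brugall\'e, G.~Mikhalkin, \emph{Enumeration of curves via floor diagrams}, C. R. Math. Acad. Sci. Paris 345 (2007).

\bibitem[BMi09]{BMi09} E.~Brugall\'e, G.~Mikhalkin, \emph{Floor decompositions of tropical curves: the planar case}, arXiv:0812.3354.

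\bibitem[BW25]{BW25} E.~Brugall\'e, K.~Wickelgren, \emph{A quadratic Abramovich--Bertram formula}, arXiv:2506.17854.

\bibitem[DP22]{DP22} N.~Do, B.~Parker, \emph{The tropological vertex}, arXiv:2205.02555.

\bibitem[FS15]{FS15} S.~A.~Filippini, J.~Stoppa, \emph{Block--G\"ottsche invariants from wall-crossing}, Compos. Math. 151 (2015).

\bibitem[FM11]{FM11} M.~Franz, H.~Markwig, \emph{Tropical enumerative invariants of $\F_0$ and $\F_2$}, Adv. Geom. 11 (2011); arXiv:0808.3452.

\bibitem[GKM09]{GKM09} A.~Gathmann, M.~Kerber, H.~Markwig, \emph{Tropical fans and the moduli spaces of tropical curves}, Compos. Math. 145 (2009).

\bibitem[Il12]{Il12} N.~Ilten, \emph{Mutations of Laurent polynomials and flat families with toric fibers}, SIGMA 8 (2012), 047.

\bibitem[IM13]{IM13} I.~Itenberg, G.~Mikhalkin, \emph{On Block--G\"ottsche multiplicities for planar tropical curves}, Int. Math. Res. Not. (2013); arXiv:1201.0451.

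\bibitem[KS08]{KS08} M.~Kontsevich, Y.~Soibelman, \emph{Stability structures, motivic Donaldson--Thomas invariants and cluster transformations}, arXiv:0811.2435.

\bibitem[MaR20]{MaR20} T.~Mandel, H.~Ruddat, \emph{Descendant log Gromov--Witten invariants for toric varieties and tropical curves}, Trans. Amer. Math. Soc. 373 (2020).

\bibitem[MR09]{MR09} H.~Markwig, J.~Rau, \emph{Tropical descendant Gromov--Witten invariants}, Manuscripta Math. 129 (2009).

\bibitem[Me24]{Me24} G.~M\'evel, \emph{Combinatorial G\"ottsche--Schroeter invariants in any genus}, arXiv:2411.02312.

\bibitem[Mi05]{Mi05} G.~Mikhalkin, \emph{Enumerative tropical algebraic geometry in $\R^2$}, J. Amer. Math. Soc. 18 (2005), 313--377.

\bibitem[Va00]{Va00} R.~Vakil, \emph{Counting curves on rational surfaces}, Manuscripta Math. 102 (2000), 53--84.

\end{thebibliography}

\end{document}
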